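\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathrm{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Validity of Whitham's modulation equations\\
by a single contraction argument\\
{\large -- A short proof for the generalized Ginzburg-Landau system --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haas, de Rijk and Schneider proved that Whitham's modulation equations correctly
describe slowly modulated wave trains in a complex Ginzburg-Landau equation
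coupled to a conservation law. We give a short and self-contained proof of their
theorem. Taking the derivative of the logarithm of the amplitude as an extra
unknown turns the problem into viscous conservation laws coupled to one damped
equation. One contraction in a Banach algebra of analytic functions then yields
both the exact solution on the long time scale and the error bound. No
higher-order approximations, spectral projections or energy estimates are needed.
\end{abstract}

\section{Introduction}

Modulation equations reduce the dynamics near a periodic pattern to the evolution
of a few slowly varying parameters. Their derivation is formal, and it takes an
approximation theorem to know that the original system follows their predictions.
For Whitham's modulation equations (WMEs), cf.~\cite{Wh74}, such a theorem has to
control modulations of size $\mathcal{O}(1)$ for times $\mathcal{O}(1/\eps)$,
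around a wave train which may be unstable.

For dispersive systems this has been done in spaces of analytic functions for the
NLS equation~\cite{DS09}, coupled NLS equations~\cite{BKS20}, and a Klein-Gordon
equation~\cite{HLS22}. For results in Sobolev spaces in a stable situation
see~\cite{ST26} and the references there. The dissipative case with a
conservation law was treated by Haas, de Rijk and Schneider~\cite{HRS21}. They
consider the generalized Ginzburg-Landau (gGL) system
\begin{align}\label{ggl}
\begin{split}
\partial_t A &= (1+i\alpha)\partial_x^2 A + A - (1+i\beta)A|A|^2
 + (\gamma_r+i\gamma_i)AB,\\
\partial_t B &= a\partial_x^2 B + c\partial_x B + d\partial_x(|A|^2),
\end{split}
\end{align}
where $A(x,t)\in\C$, $B(x,t)\in\R$, $a>0$, and
$\alpha,\beta,\gamma_r,\gamma_i,c,d\in\R$. It is the amplitude system for a
Turing-Hopf bifurcation in the presence of a conserved quantity.

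The purpose of this paper is to prove the main theorem of~\cite{HRS21}, under the
same hypotheses, by a much shorter argument.

\subsection{Modulated wave trains}

Let $q,\rho,\omega\in\R$ satisfy $\mu:=e^{2\rho}=1-q^2$ and
$\omega=\alpha q^2+\beta\mu$. Then $(A,B)=(e^{\rho+i(qx-\omega t)},0)$ is a
wave-train solution to~\eqref{ggl}. As in~\cite[\S1.2]{HRS21}, the constant value
of $B$ has been normalized to zero. We write
$A=e^{\rho+r+i(qx-\omega t+\phi)}$ and $\psi=\partial_x\phi$. The modulation
$V=(r,\psi,B)$ then obeys
\begin{align}\label{mod}
\begin{split}
\partial_t r &= \partial_x^2 r - \alpha\partial_x\psi + (\partial_x r)^2
 - 2q\psi - \psi^2 - 2\alpha(q+\psi)\partial_x r + \gamma_r B - \mu(e^{2r}-1),\\
\partial_t\psi &= \partial_x\Big(\alpha\partial_x^2 r + \partial_x\psi
 + \alpha\big((\partial_x r)^2 - 2q\psi - \psi^2\big) + 2(q+\psi)\partial_x r\\
 &\qquad\qquad + \gamma_i B - \beta\mu(e^{2r}-1)\Big),\\
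\partial_t B &= \partial_x\big(a\partial_x B + cB + d\mu(e^{2r}-1)\big).
\end{split}
\end{align}

\subsection{The WMEs as a formal limit}

We look for $V$ in the form $(\check r,\check\psi,\check B)(X,T)$ with $X=\eps x$,
$T=\eps t$ and $0<\eps\ll1$. To leading order, the first equation
in~\eqref{mod} becomes the algebraic relation
\begin{equation}\label{alg}
\mu(e^{2\check r}-1)=\gamma_r\check B-2q\check\psi-\check\psi^2 .
\end{equation}
Using it to eliminate $\check r$ from the other two equations, we obtain the WMEs
\begin{align}\label{wme}
\begin{split}
\partial_T\check\psi &= \partial_X\big((\beta-\alpha)(2q\check\psi+\check\psi^2)
 +(\gamma_i-\beta\gamma_r)\check B\big),\\
\partial_T\check B &= \partial_X\big((c+d\gamma_r)\check B
 -d(2q\check\psi+\check\psi^2)\big).
\end{split}
\end{align}
A solution to~\eqref{alg}-\eqref{wme} defines the approximation
\[
V_{app}^{\eps}(x,t)=(\check r,\check\psi,\check B)(\eps x,\eps t).
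\]

\subsection{Function spaces}

System~\eqref{wme} can be elliptic, so its solutions are taken to be analytic in
$X$. With $\widehat v(k)=(2\pi)^{-1/2}\int_\R e^{-ikX}v(X)\,dX$, the Gevrey space
$G^m_{\sigma_0}$ is given by the norm
\[
\|v\|_{G^m_{\sigma_0}}
=\big\|e^{\sigma_0(1+|k|)}(1+k^2)^{m/2}\,\widehat v\big\|_{L^2}.
\]
For $m>1/2$ it is an algebra, because $H^m$ is one and $|k|\le|k-l|+|l|$. On the
Fourier side we use $Y=L^1(\R)\cap L^2(\R)$ with
$\|M\|_Y=\|M\|_{L^1}+\|M\|_{L^2}$. The inequalities of Young and Cauchy-Schwarz
give
\begin{equation}\label{Y}
\|M_1*M_2\|_Y\le\|M_1\|_Y\|M_2\|_Y,\qquad
\big\|e^{\sigma_0|k|}\widehat v\big\|_Y\le C_m\|v\|_{G^m_{\sigma_0}}
\quad(m>1/2).
\end{equation}

\subsection{The main result and some comments}

\begin{theorem}\label{main}
Let $m>3/2$ and $\sigma_0,T_0>0$. There is a $C_{wh}>0$ with the following
property. Suppose that
\[
(\check\psi,\check B)\in C^1\big((0,T_0],G^m_{\sigma_0}\big)\cap
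C\big([0,T_0],G^{m+1}_{\sigma_0}\big)
\]
solves~\eqref{wme} and satisfies
\begin{equation}\label{small}
\sup_{T\in[0,T_0]}\|(\check\psi,\check B)(\cdot,T)\|_{G^{m+1}_{\sigma_0}}
\le C_{wh},
\end{equation}
and define $\check r$ by~\eqref{alg}. Then there are $C,T_1>0$ and
$\eps_0\in(0,1)$ such that, for each $\eps\in(0,\eps_0)$, system~\eqref{mod} has a
solution $V$ with $V(\cdot,0)=V_{app}^\eps(\cdot,0)$, which lies in
$C^1\big([0,T_1/\eps],H^s(\R)\big)$ for every $s\ge0$ and satisfies
\begin{equation}\label{est}
\sup_{t\in[0,T_1/\eps]}\,\sup_{x\in\R}\,|V(x,t)-V_{app}^\eps(x,t)|\le C\eps .
\end{equation}
\end{theorem}

This contains~\cite[Theorem~1.1]{HRS21}, which asserts
$V\in C^1((0,T_1/\eps],H^m)\cap C([0,T_1/\eps],H^{m+2})$ and the bound
$C\eps^{1/2}$. As there, neither stability of the wave train nor hyperbolicity
of~\eqref{wme} is assumed, and $T_1$ may be smaller than $T_0$.

Our proof rests on two observations. First, once $\partial_x r$ is treated as an
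independent unknown, the nonlinearity contains no derivatives, and every equation
either is a conservation law or is linearly damped. Second, there is a Banach
algebra in which the solution operators of both kinds of equations are bounded
uniformly in $\eps$, and the one for the conservation laws absorbs the derivative
in front of the flux with an arbitrarily small norm.

\begin{remark}
The proof in~\cite{HRS21} constructs higher-order approximations by
Cauchy-Kovalevskaya theory, separates center from stable modes by spectral
projections, distributes half derivatives over the nonlinear terms, and closes
three coupled energy inequalities by a continuation argument. All these steps are
absent here, and no result of~\cite{HRS21} is used. That paper also obtains
smaller errors for its corrected approximations, a refinement we do not pursue.
\end{remark}

\begin{remark}
The tools we combine are known. Algebras defined by a time-independent majorant
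of the weighted Fourier transform, and the gain of a full derivative by time
integration in them, are due to Duchon and Robert~\cite{DR88}; see
also~\cite{AM21}. We use them with a strip of analyticity that shrinks instead of
growing. Shrinking strips are the classical Cauchy-Kovalevskaya device, used for
the WMEs in~\cite{DS09,BKS20,HRS21}. Carles and Gallo~\cite{CG16} combine them
with energy estimates to bound the error in a semiclassical limit without
correctors. Adding a gradient of the density as an unknown is familiar from the
extended formulation of the Euler-Korteweg system~\cite{BDD07}. Our contribution
is to see that together these ideas also handle the singular relaxation of $r$
towards~\eqref{alg}.
\end{remark}

In Section~\ref{sec2} we rewrite~\eqref{mod}, introduce the algebra, and check
that it contains the approximation. Section~\ref{sec3} solves the equations for
the error and so proves Theorem~\ref{main}.

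\medskip

{\bf Notation.} We write $|\cdot|$ for the Euclidean norm and the associated
matrix norm, and $v_1$ for the first component of a vector $v$. Constants may
depend on $q$ and on the coefficients of~\eqref{ggl}, but never on $\eps$.
Continuous $L^2$-valued functions of time are identified with jointly measurable
representatives, so that time integrals can be evaluated at almost every $k$.

\section{The extended system and its approximate solution}\label{sec2}

In this section we bring~\eqref{mod} into a form in which $\eps=0$ gives the WMEs,
and we set up the space in which it will be solved. From now on all unknowns are
functions of $(X,T)$.

\subsection{The conservation law structure}

Let $u=(p,\psi,B)$, where $p$ plays the role of $\partial_x r$. We set
\[
D=\begin{pmatrix}1&-\alpha&0\\ \alpha&1&0\\ 0&0&a\end{pmatrix},\qquad
P(u)=\begin{pmatrix}
p^2-2q\psi-\psi^2-2\alpha(q+\psi)p+\gamma_rB\\
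\alpha(p^2-2q\psi-\psi^2)+2(q+\psi)p+\gamma_iB\\
cB\end{pmatrix},
\]
and $f(r,u)=P(u)+\mu(e^{2r}-1)(-1,-\beta,d)^\top$. The extended system is
\begin{align}\label{ext}
\begin{split}
\eps\partial_T r&=\big(\eps D\partial_Xu+f(r,u)\big)_1,\\
\partial_T u&=\partial_X\big(\eps D\partial_Xu+f(r,u)\big).
\end{split}
\end{align}
We call a function \emph{regular} if it lies in $C^1([0,T_1],H^s)$ for all
$s\ge0$.

\begin{lemma}\label{lemext}
Let $\eps>0$ and let $(r,u)$ be a regular solution to~\eqref{ext} with
$p=\eps\partial_Xr$ at $T=0$. Then $V(x,t)=(r,\psi,B)(\eps x,\eps t)$
solves~\eqref{mod}.
\end{lemma}

\begin{proof}
By~\eqref{ext} we have $\partial_Tp=\partial_X(\eps\partial_Tr)$, so
$p=\eps\partial_Xr=\partial_xr$ at all times. With this value of $p$, the
equations for $r$, $\psi$ and $B$ in~\eqref{ext} are~\eqref{mod} in the variables
$(X,T)$.
\end{proof}

We put $r^*=\check r$ and $u^*=(0,\check\psi,\check B)$.
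Then~\eqref{alg} and~\eqref{wme} read
\begin{equation}\label{limit}
0=f_1(r^*,u^*),\qquad \partial_Tu^*=\partial_Xf(r^*,u^*),
\end{equation}
which is~\eqref{ext} with $\eps=0$.

\subsection{A Banach algebra of analytic functions}

Let $\sigma\colon[0,T_1]\to(0,\infty)$ be continuous. We call $M\in Y$ a
\emph{majorant} of $v\in C([0,T_1],L^2)$ if, for each $T\in[0,T_1]$,
\[
|\widehat v(k,T)|\le e^{-\sigma(T)|k|}M(k)\qquad\text{for almost all }k\in\R.
\]
The space $\A_\sigma$ consists of all $v$, with values in $\R$ or in $\R^3$, that
have a majorant. Its norm $\|v\|_\sigma$ is the infimum of $\|M\|_Y$ over all
majorants. We use two weights, namely the constant $\sigma_0$ and
\begin{equation}\label{sigma}
\sigma(T)=\frac{\sigma_0}{2}-\eta T,\qquad\text{both on $[0,T_1]$ with}\quad
T_1=\min\Big\{T_0,\frac{\sigma_0}{4\eta}\Big\}.
\end{equation}
From here on $\sigma$ denotes this function. The number $\eta\ge1$ will be fixed
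in~\eqref{choice}.

\begin{lemma}\label{lemalg}
The following statements hold, the first two also with $\sigma_0$ in place of
$\sigma$.
\begin{enumerate}
\item[(i)] Each $v\in\A_\sigma$ lies in $C([0,T_1],H^s)$ for all $s\ge0$, and
$\sup_{X,T}|v|\le\|v\|_\sigma$.
\item[(ii)] $\A_\sigma$ is complete, and $\|vw\|_\sigma\le\|v\|_\sigma\|w\|_\sigma$
for scalar $v,w\in\A_\sigma$.
\item[(iii)] For $v\in\A_{\sigma_0}$ we have $\|v\|_\sigma\le\|v\|_{\sigma_0}$ and
$\|\partial_Xv\|_\sigma\le\sigma_0^{-1}\|v\|_{\sigma_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\sigma\ge\sigma_0/4$, the function $v$ is bounded in every $H^s$.
Continuity in $H^s$ follows from continuity in $L^2$ by interpolation. Fourier
inversion gives $|v|\le\|M\|_{L^1}$.

(ii) If $\sum\|v_n\|_\sigma<\infty$, pick majorants $M_n$ with
$\sum\|M_n\|_Y<\infty$. Then $\sum v_n$ converges in $C([0,T_1],L^2)$, and its
tails are majorized by the tails of $\sum M_n$. So it converges in $\A_\sigma$,
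which proves completeness. If $M_1$ and $M_2$ majorize $v$ and $w$, then $M_1*M_2$
majorizes $vw$, because $|k|\le|k-l|+|l|$. Now apply~\eqref{Y}.

(iii) This follows from $\sigma\le\sigma_0/2$ and
$|k|e^{-\sigma_0|k|/2}\le\sigma_0^{-1}$.
\end{proof}

\subsection{Bounds on the approximation}

\begin{lemma}\label{lemapp}
There is a $C_{wh}>0$, independent of $\eta$, such that under the hypotheses of
Theorem~\ref{main} the functions $r^*$ and $u^*$ are regular and satisfy
\[
\|r^*\|_\sigma,\ \|u^*\|_\sigma\le\tfrac1{20},\qquad
\partial_Xr^*,\ \partial_Xu^*,\ \partial_Tr^*\in\A_\sigma .
\]
\end{lemma}

\begin{proof}
Let $C_{wh}\le1$. Since $G^{m+1}_{\sigma_0}$ is an algebra, the right-hand side
of~\eqref{wme} lies in $C([0,T_0],G^m_{\sigma_0})$ and has norm at most $CC_{wh}$
there. By the fundamental theorem of calculus,
\[
M(k)=e^{\sigma_0|k|}\Big(|\widehat{u^*}(k,0)|
+\int_0^{T_0}|\widehat{\partial_Tu^*}(k,S)|\,dS\Big)
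\]
majorizes $u^*$ for the weight $\sigma_0$. Minkowski's inequality and~\eqref{Y}
give $\|u^*\|_{\sigma_0}\le CC_{wh}$, with $C$ independent of $\eta$ and $C_{wh}$.
By Lemma~\ref{lemalg}(ii), a bound of the same form holds for
$w=\mu^{-1}(\gamma_r\check B-2q\check\psi-\check\psi^2)$. We choose $C_{wh}$ so
small that $\|u^*\|_{\sigma_0},\|w\|_{\sigma_0}\le1/20$. Then, by~\eqref{alg},
\[
r^*=\frac12\log(1+w)=-\frac12\sum_{n\ge1}\frac{(-w)^n}{n}
\]
converges in $\A_{\sigma_0}$, and $\|r^*\|_{\sigma_0}\le1/20$.
Lemma~\ref{lemalg}(iii) yields the two stated bounds and
$\partial_Xr^*,\partial_Xu^*\in\A_\sigma$.

By~\eqref{wme}, $\partial_Tu^*$ and $\partial_Tw$ are polynomials in $u^*$ and
$\partial_Xu^*$ without constant term. Hence they lie in $\A_\sigma$, and so does
$\partial_Tr^*=\frac12\sum_{n\ge0}(-w)^n\partial_Tw$. Integrating in $T$ and using
Lemma~\ref{lemalg}(i), we see that $r^*$ and $u^*$ are regular.
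\end{proof}

\section{Exact solutions and the error bound}\label{sec3}

It remains to find a solution to~\eqref{ext} at distance $\mathcal{O}(\eps)$ from
$(r^*,u^*)$. This takes one linear and one nonlinear estimate.

\subsection{The linear estimates}

For $\tau\ge0$ the matrix $e^{-\tau D}$ is block diagonal. One block is
$e^{-\tau}$ times a rotation and the other is $e^{-a\tau}$. Thus the symbol
$e^{-\tau k^2D}$ of $e^{\tau D\partial_X^2}$ has norm at most one. For
$h\in\bigcap_sC([0,T_1],H^s)$ we define
\begin{gather*}
(\E h)(T)=e^{\eps TD\partial_X^2}h(0),\qquad
(\I h)(T)=\int_0^Te^{\eps(T-S)D\partial_X^2}\,\partial_Xh(S)\,dS,\\
(\J h)(T)=\frac1\eps\int_0^Te^{-2\mu(T-S)/\eps}\,h(S)\,dS,
\end{gather*}
where $h$ takes values in $\R^3$ for $\E$ and $\I$, and in $\R$ for $\J$. These
functions are real and regular, $\I h$ and $\J h$ vanish at $T=0$, and
\begin{equation}\label{solves}
(\partial_T-\eps D\partial_X^2)\E h=0,\qquad
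(\partial_T-\eps D\partial_X^2)\I h=\partial_Xh,\qquad
(\eps\partial_T+2\mu)\J h=h .
\end{equation}

\begin{lemma}\label{lemlin}
For all $\eps>0$ and $h\in\A_\sigma$ we have
\[
\|\E h\|_\sigma\le\|h\|_\sigma,\quad
\|\I h\|_\sigma\le\frac1\eta\|h\|_\sigma,\quad
\|\J h\|_\sigma\le\frac1{2\mu}\|h\|_\sigma,\quad
\|\J(\eps\partial_Xh)\|_\sigma\le\frac1\eta\|h\|_\sigma .
\]
\end{lemma}

\begin{proof}
Let $M$ majorize $h$. Since $\sigma(T)\le\sigma(0)$, it also majorizes $\E h$. Next,
$\sigma(S)=\sigma(T)+\eta(T-S)$ implies, for $\nu\ge0$ and almost all $k$,
\[
e^{\sigma(T)|k|}\int_0^Te^{-\nu(T-S)}|\widehat h(k,S)|\,dS
\le M(k)\int_0^Te^{-(\nu+\eta|k|)(T-S)}\,dS\le\frac{M(k)}{\nu+\eta|k|}.
\]
Taking $\nu=0$ shows that $M/\eta$ majorizes $\I h$. Taking $\nu=2\mu/\eps$ shows
that $\J h$ and $\J(\eps\partial_Xh)$ have the majorants
\[
\frac{M}{2\mu+\eps\eta|k|}\le\frac{M}{2\mu}\qquad\text{and}\qquad
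\frac{\eps|k|M}{2\mu+\eps\eta|k|}\le\frac M\eta,
\]
respectively.
\end{proof}

\subsection{The error equations}

We remove the linear damping from $f_1$ by setting
\[
g(r,u)=f_1(r,u)+2\mu r=P_1(u)-\mu(e^{2r}-1-2r).
\]
By~\eqref{limit}, the pair $(r,u)=(r^*+R,u^*+U)$ solves~\eqref{ext} if and only if
\begin{align}\label{err}
\begin{split}
(\eps\partial_T+2\mu)R&=N_r(R,U)+\eps\partial_X(DU)_1+\eps\Res_r,\\
(\partial_T-\eps D\partial_X^2)U&=\partial_X\big(N_u(R,U)+\eps\Res_u\big),
\end{split}
\end{align}
where
\begin{align*}
N_r(R,U)&=g(r^*+R,u^*+U)-g(r^*,u^*),&\Res_r&=(D\partial_Xu^*)_1-\partial_Tr^*,\\
N_u(R,U)&=f(r^*+R,u^*+U)-f(r^*,u^*),&\Res_u&=D\partial_Xu^*.
\end{align*}
The residuals $\Res_r$ and $\Res_u$ do not depend on $\eps$, and they lie in
$\A_\sigma$ by Lemma~\ref{lemapp}. In view of Lemma~\ref{lemext} we prescribe
\begin{equation}\label{data}
R(0)=0,\qquad U(0)=\eps\big(\partial_Xr^*(0),0,0\big).
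\end{equation}

\begin{lemma}\label{lemnon}
The functions $f$ and $g$ map $\A_\sigma\times\A_\sigma$ into $\A_\sigma$. There is
an $L\ge1$, independent of $\eta$, such that for all
$r,u,\tilde r,\tilde u\in\A_\sigma$ of norm at most $1/10$ we have
\begin{align*}
\|f(r,u)-f(\tilde r,\tilde u)\|_\sigma
&\le L\|r-\tilde r\|_\sigma+L\|u-\tilde u\|_\sigma,\\
\|g(r,u)-g(\tilde r,\tilde u)\|_\sigma
&\le\frac\mu2\|r-\tilde r\|_\sigma+L\|u-\tilde u\|_\sigma .
\end{align*}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lemalg}(ii) throughout. The first claim holds because $f$ and $g$
are entire and vanish at the origin. The quadratic polynomial $P$ is Lipschitz on
the ball of radius $1/10$, with a constant determined by its coefficients. From
$\|r^n-\tilde r^n\|_\sigma\le n10^{1-n}\|r-\tilde r\|_\sigma$ we see that
$e^{2r}-1-2r$ is Lipschitz on that ball with constant
\[
\sum_{n\ge2}\frac{2^n}{n!}\,n\,10^{1-n}=2(e^{1/5}-1)<\frac12 .
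\]
Hence $e^{2r}-1$ is Lipschitz there with constant $5/2$, and both estimates follow.
\end{proof}

\subsection{The final contraction}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $C_{wh}$ from Lemma~\ref{lemapp} and $L$ from Lemma~\ref{lemnon}, and fix
\begin{equation}\label{choice}
\Lambda=4\Big(\frac{L}{2\mu}+1+|\alpha|\Big),\qquad\eta=4\Lambda L .
\end{equation}
By~\eqref{sigma} this fixes $T_1$, independently of $\eps$. Let $\mathcal B$ be the
closed ball of radius $1/20$ about the origin in $\A_\sigma\times\A_\sigma$ for the
norm
\[
\|(R,U)\|_*=\|R\|_\sigma+\Lambda\|U\|_\sigma .
\]
The integral form of~\eqref{err}-\eqref{data} is $(R,U)=\Phi(R,U)$, where
$\Phi=(\Phi_r,\Phi_u)$ is given by
\begin{align*}
\Phi_r(R,U)&=\J\big(N_r(R,U)+\eps\partial_X(DU)_1+\eps\Res_r\big),\\
\Phi_u(R,U)&=\I\big(N_u(R,U)+\eps\Res_u\big)+\eps\,\E(\partial_Xr^*,0,0).
\end{align*}
For $(R,U)\in\mathcal B$ both $r^*+R$ and $u^*+U$ have norm at most $1/10$, so
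Lemma~\ref{lemnon} applies. Let $(\delta R,\delta U)$ be the difference of two
points of $\mathcal B$, and $(\delta\Phi_r,\delta\Phi_u)$ the difference of their
images. Lemmas~\ref{lemlin} and~\ref{lemnon}, together with~\eqref{choice} and
$\Lambda,\eta\ge1$, give
\begin{align*}
\|\delta\Phi_r\|_\sigma&\le\frac14\|\delta R\|_\sigma
+\Big(\frac L{2\mu}+\frac{1+|\alpha|}{\eta}\Big)\|\delta U\|_\sigma
\le\frac14\|(\delta R,\delta U)\|_*,\\
\Lambda\|\delta\Phi_u\|_\sigma&\le\frac{\Lambda L}{\eta}
\big(\|\delta R\|_\sigma+\|\delta U\|_\sigma\big)
\le\frac14\|(\delta R,\delta U)\|_* .
\end{align*}
Thus $\Phi$ has Lipschitz constant $1/2$ on $\mathcal B$, for every $\eps>0$. Since
$N_r$ and $N_u$ vanish at the origin, Lemma~\ref{lemlin} also gives
$\|\Phi(0,0)\|_*\le C_{res}\eps$ with
\[
C_{res}=1+\frac1{2\mu}\|\Res_r\|_\sigma+\frac\Lambda\eta\|\Res_u\|_\sigma
+\Lambda\|\partial_Xr^*\|_\sigma .
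\]
For $\eps<\eps_0:=1/(40C_{res})$ the map $\Phi$ therefore sends $\mathcal B$ into
itself. By Banach's theorem it has a fixed point $(R,U)\in\mathcal B$. From
$\|(R,U)\|_*\le\frac12\|(R,U)\|_*+C_{res}\eps$ we obtain
\begin{equation}\label{final}
\|R\|_\sigma+\|U\|_\sigma\le2C_{res}\eps .
\end{equation}

By Lemma~\ref{lemalg}(i), the arguments of $\J$, $\I$ and $\E$ in $\Phi(R,U)$ lie in
$C([0,T_1],H^s)$ for all $s$. So $(R,U)$ is regular, and it
solves~\eqref{err}-\eqref{data} by~\eqref{solves}. Hence $(r,u)=(r^*+R,u^*+U)$ is a
regular solution to~\eqref{ext} with $p=\eps\partial_Xr$ at $T=0$.
Lemma~\ref{lemext} turns it into a solution $V$ to~\eqref{mod}, which lies in
$C^1([0,T_1/\eps],H^s)$ for all $s\ge0$. Finally,
\[
V(x,t)-V_{app}^\eps(x,t)=(R,U_2,U_3)(\eps x,\eps t).
\]
This difference vanishes at $t=0$ by~\eqref{data}. By~\eqref{final} and
Lemma~\ref{lemalg}(i), it satisfies~\eqref{est} with $C=2C_{res}$.
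\end{proof}

\begin{remark}
The argument shows why the spectrum of the wave train plays no role. The
conserved variables $U$ act on $R$ with a constant that is not small, and the
weight $\Lambda$ compensates for this. Every term acting back on $U$ stands under
$\partial_X$ and so gains the factor $1/\eta$. Possible instabilities are paid for
only by the size of $\eta$, that is, by the length $T_1$ of the time interval.
\end{remark}

\end{document}
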